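# REFINED CHERN–SIMONS INVARIANTS OF STRONGLY INVERTIBLE KNOTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the refined $SU(2)$ Chern–Simons invariants of torus knots to all strongly invertible knots. The result is a $(q,t)$-deformation of the colored Jones polynomial that is an invariant of the framed knot together with its inversion. We also decide both conjectures of Arthamonov and Shakirov on refined Chern–Simons theory in genus two. Their deformed squared $6j$ symbol exists and is unique at every level, and it yields a projective unitary representation of the mapping class group. The modulus of their amplitude, however, is not a knot invariant: it separates two strong inversions of the knot $5_2$. The proofs rest on the finite lattice truncation by which van Diejen and Vinet quantized the compactified Ruijsenaars–Schneider model.

**Contents.** 1. Introduction. 2. The genus one model. 3. The genus two model. 4. The refined $6j$ symbol. 5. Knot invariants. 6. Miscellanea. Appendix A. Chains of arbitrary length.

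## 1. INTRODUCTION

In 2015 Arthamonov and Shakirov [AS1] proposed a genus two version of the refined $SU(2)$ Chern–Simons theory of [AgS]. It depends on an integer level $K\ge1$ and a coupling $\beta$ through

$$q=e^{2\pi i/(K+2\beta)},\qquad t=q^\beta,\tag{1.1}$$

and the unrefined theory corresponds to $\beta=1$. Five Dehn twists are assigned matrices $A_1,B_1,A_2,B_2,A_3$. A nonseparating curve $\mathcal K$ on the genus two Heegaard surface of $S^3$ is assigned operators $\mathcal O_j(\mathcal K)$ and amplitudes

$$\mathcal Z_j(\mathcal K)=\langle\mathbf 0|\,A_1B_1A_2B_2A_3\;\mathcal O_j(\mathcal K)\,|\mathbf 0\rangle .\tag{1.2}$$

The construction uses a deformation of the squared $6j$ symbol, defined as the solution of an overdetermined linear system. Conjecture I of [AS1] states that the five matrices form a projective representation of the mapping class group. Conjecture II states that $|\mathcal Z_j(\mathcal K)|^2$ is a knot invariant. Unique solvability of the system and Conjecture I were checked there for $K\le8$.

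Behind these conjectures lies the problem of defining refined invariants beyond torus knots. Cherednik [C] obtained the torus knot invariants from the double affine Hecke algebra, and with Danilenko [CD] he extended them to iterated torus knots. Related deformations were studied by Berest and Samuelson [BS] and by Hikami [Hk]. We know of no topological invariance theorem for the refined Chern–Simons amplitudes that covers a hyperbolic knot.

Here we solve this problem for strongly invertible knots, that is, knots reversed by a rotation of order two. This class includes all two-bridge knots. To each framed strongly invertible knot we attach functions $J_j(q,t)$ that specialize to the colored Jones polynomials at $t=q$ and reproduce the refined amplitudes in genus one and two (Proposition 5.4). The genus of the surface carrying the knot is unrestricted. We prove Conjecture I at every level, including existence and uniqueness of the symbol (Propositions 4.1, 4.3 and 4.4). Finally, we show that $J_1$ does depend on the inversion, and that Conjecture II fails at every level $K\ge3$ (Proposition 5.6).

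The main idea comes from van Diejen and Vinet [DV]. They tune the parameters of a commuting family of difference operators so that a lattice fits exactly over a simplex. The coefficients then vanish at the boundary, and the eigenfunction transform becomes a finite Fourier involution. Condition (1.1) has this effect on a tetrahedron. The Fourier involution gives the existence of the $6j$ symbol, and the symmetry between the four vertices gives its uniqueness. Truncation also drives the invariance proof: at odd level a knot operator is a polynomial in the Dehn twist, so its amplitude is determined by invariants of links.

The genus two difference operators and their relations are due to Arthamonov and Shakirov [AS2]. They proved that for generic $q,t$ the mapping class group acts by automorphisms of the algebra so generated, and Sect. 3.3 transfers their argument to finite level. For later work on that algebra see [CS, AMS, Sr]. In higher genus we use the algebra $U'_q(\mathfrak{so}_N)$ of [GK, NR] and a variant of Wenzl's spin representations [We].

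Sect. 2 recalls the two-particle case of [DV] and derives the properties of the twists. Sect. 3 truncates the genus two operators, and Sect. 4 treats the $6j$ symbol. The knot invariants and the counterexample are in Sect. 5, followed by comments in Sect. 6. Appendix A constructs the representations needed in higher genus.

*Note:* We take $\beta>0$. At fixed level all matrix entries are rational in $q^{1/4}$, so the algebraic statements carry over to generic complex $\beta$.

## 2. THE GENUS ONE MODEL

This section collects the facts about the torus that are used throughout.

**2.1. Notation.** Put $\alpha=2\pi/(K+2\beta)$, $q^z=e^{i\alpha z}$, $t^z=q^{\beta z}$, and

$$v=q^{1/4},\quad \kappa=v^2+v^{-2},\quad \{z\}=q^{z/2}-q^{-z/2},\quad [z]=\frac{\{z\}}{\{1\}},\quad (z)_m=\prod_{r=0}^{m-1}[z+r].$$

Then $t^{1/2}=iv^{-K}$, and

$$[K+2\beta-z]=[z],\qquad [z]>0\quad\text{for }0<z<K+2\beta.\tag{2.1}$$

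For $j\in\mathbb Z$ let

$$x_j=q^{j/2}t^{1/2}+q^{-j/2}t^{-1/2},\qquad \tau_j=q^{j^2/4}t^{j/2}.$$

We have $x_0>\dots>x_K$ and $x_{K-j}=-x_j$. Let $\tau$ and $\Pi_a$ be the polynomials of degree at most $K$ with $\tau(x_j)=\tau_j$ and $\Pi_a(x_j)=\delta_{aj}$ for $0\le j\le K$. The indicator function of a lattice point $j$ is written $\delta_j$.

**2.2. The finite Fourier transform.** The monic $A_1$ Macdonald polynomials are given by $P_0=1$, $P_1=x$ and

$$P_{j+1}=xP_j-\frac{[j][j-1+2\beta]}{[j+\beta][j-1+\beta]}P_{j-1}.$$

For $0\le j\le K$ set

$$d_j=P_j(x_0)=\frac{(2\beta)_j}{(\beta)_j},\quad w_j=\frac{[j+\beta]}{[\beta]}\frac{(2\beta)_j}{(1)_j},\quad p_j=\frac{P_j}{d_j},\quad \chi_j=w_jp_j,\quad \nu=\sum_{j=0}^Kw_j.$$

On functions on $\{0,\dots,K\}$ define

$$(Xf)(j)=x_jf(j),\qquad (Df)(j)=\frac{[j+2\beta]}{[j+\beta]}f(j+1)+\frac{[j]}{[j+\beta]}f(j-1).$$

By [DV, Sect. 5.3], where this case is credited to Ruijsenaars, the function $j\mapsto p_l(x_j)$ is an eigenfunction of $D$ with eigenvalue $x_l$, and

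$$p_l(x_j)=p_j(x_l),\qquad \sum_{l=0}^K\chi_j(x_l)\chi_l(x_m)=\nu\,\delta_{jm}.\tag{2.2}$$

Thus the operator given by $(\mathcal S\delta_j)(l)=\nu^{-1/2}\chi_j(x_l)$ satisfies $\mathcal S^2=1$ and $\mathcal SX=D\mathcal S$. In particular

$$\chi_j(D)\delta_0=\delta_j.\tag{2.3}$$

**2.3. Chains and twists.** A *chain* is a family of operators $Y_1,\dots,Y_{N-1}$ satisfying the relations of $U'_q(\mathfrak{so}_N)$. That is, $Y_i$ and $Y_k$ commute for $|i-k|>1$, and

$$Y_i^2Y_k-\kappa Y_iY_kY_i+Y_kY_i^2=-\{1\}^2Y_k\qquad(|i-k|=1).\tag{2.4}$$

A chain of matrices has *level $K$* if each $Y_i$ is diagonalizable with eigenvalues among $x_0,\dots,x_K$, and

$$\Pi_a(Y_i)\,Y_k\,\Pi_b(Y_i)=0\qquad(|i-k|=1,\ |a-b|\ne1).\tag{2.5}$$

We have the factorization

$$x^2-\kappa xx_b+x_b^2+\{1\}^2=(x-x_{b+1})(x-x_{b-1}).\tag{2.6}$$

So, given the condition on eigenvalues, (2.5) implies (2.4). The converse holds for $\beta\ne\frac12$, since then $x_{-1},x_{K+1}\notin\{x_0,\dots,x_K\}$. The pair $X,D$ is a chain of level $K$, because $\mathcal S$ exchanges its members.

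Write $Y\star Z=(vYZ-v^{-1}ZY)/\{1\}$. A triple $\star$-product is associative when its outer factors commute.

**Lemma 2.1** (Twists). *In a chain of level $K$ put $\rho_i=\tau(Y_i)$. For $|i-k|=1$,*

$$\rho_iY_k\rho_i^{-1}=Y_i\star Y_k,\qquad \rho_i^{-1}Y_k\rho_i=Y_k\star Y_i,\qquad \rho_i\rho_kY_i=Y_k\rho_i\rho_k .$$

*Hence $\sigma_i\mapsto\rho_i$ defines a representation $\rho$ of the braid group on $N$ strands.*

*Proof.* For $|a-b|=1$ one has $\tau_a/\tau_b=(vx_a-v^{-1}x_b)/\{1\}$. With (2.5) this gives the first two formulas. They show that $\rho_kY_i\rho_k^{-1}=\rho_i^{-1}Y_k\rho_i$, which is the third. Applying $\tau$ to the third formula gives the braid relation. □

**Lemma 2.2** (Gauss sum). *There is a constant $\gamma\neq0$ such that*

$$\tau=\gamma\nu^{-1/2}\sum_{s=0}^K\tau_s^{-1}\chi_s,\qquad \tau(D)\tau(X)^2\tau(D)\,\delta_0=\gamma^2\delta_0 .$$

*Proof.* Let $A=\tau(X)$ and $B=\tau(D)$. Conjugation by $ABA$ exchanges $X$ and $D$, and only scalars commute with both. This gives the known relation $ABA=\gamma\mathcal S$ [Ki]. Since $A\delta_0=\delta_0$, we get $B\delta_0=\gamma\nu^{-1/2}\sum_s\tau_s^{-1}\delta_s$, and (2.3) yields the first formula. The second follows from $(ABA)^2=\gamma^2$. □

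**Lemma 2.3** (Lowest vectors). *Let $Y,Z$ be neighbors in a chain of level $K$, and let $Y\xi=x_0\xi$. Then the map $\delta_j\mapsto\chi_j(Z)\xi$ intertwines $X$ with $Y$ and $D$ with $Z$.*

*Proof.* By (2.3) and $\prod_j(Z-x_j)=0$, the map sends $D^m\delta_0$ to $Z^m\xi$ for all $m$. We have $Y\xi=x_0\xi$ and $YZ\xi=x_1Z\xi$. From these, the recursion

$$YZ^{m+2}=\kappa ZYZ^{m+1}-(Z^2+\{1\}^2)YZ^m$$

expresses $YZ^m\xi$ as a polynomial in $Z$ applied to $\xi$. The same polynomial arises for $X,D,\delta_0$. □

## 3. THE GENUS TWO MODEL

We now apply the truncation of [DV] to the operators of [AS2].

**3.1. The difference operators.** Let $\mathbf j=(j_1,j_2,j_3)$, $u_k=j_k+\beta$ and $\{k,l,m\}=\{1,2,3\}$. Let $X_k$ be multiplication by $x_{j_k}$, and put

$$(D_kf)(\mathbf j)=\sum_{\epsilon,\epsilon'=\pm1}\frac{\big[\frac{\epsilon u_l+\epsilon'u_m+\beta+u_k}{2}\big]\big[\frac{\epsilon u_l+\epsilon'u_m+\beta-u_k}{2}\big]}{[\epsilon u_l][\epsilon'u_m]}\,f(\mathbf j+\epsilon\mathbf e_l+\epsilon'\mathbf e_m).\tag{3.1}$$

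Arrange these operators in a hexagon, with indices modulo 6:

$$(Y_1,\dots,Y_6)=(X_1,D_3,X_2,D_1,X_3,D_2).$$

**Proposition 3.1** (Relations [AS2, Sects. 3, 4]). *The following are identities of difference operators with coefficients rational in $v,t^{1/2},q^{u_k/2}$. Non-neighbors in the hexagon commute, neighbors satisfy (2.4), and*

$$X_l\star D_k\star X_m=D_l\star X_k\star D_m.\tag{3.2}$$

**3.2. The lattice over the tetrahedron.** Put $n_k=(j_l+j_m-j_k)/2$ and $n_0=K-n_1-n_2-n_3$. Let $\Lambda$ be the set of $\mathbf j$ for which $n_0,\dots,n_3$ are nonnegative integers. These are the admissible triples of level $K$. Define

$$\Delta(\mathbf j)=\frac{(1)_K}{(\beta)_K}\prod_{k=1}^3\frac{[u_k]}{[\beta]}\prod_{r=0}^3\frac{(\beta)_{n_r}}{(1)_{n_r}} .$$

Then $\Delta>0$ and $\Delta(\mathbf 0)=1$. Let $\mathcal H$ be the space of functions on $\Lambda$ with inner product $(f,g)=\sum\Delta f\bar g$. We set $\delta_{\mathbf j}=0$ for $\mathbf j\notin\Lambda$.

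**Lemma 3.2** (Truncation). *The operators $X_k,D_k$ restrict to real self-adjoint operators on $\mathcal H$ satisfying Proposition 3.1, and only scalars commute with all of them. On functions of $j_k$ and $j_l$ alone, $D_k$ acts as $D$ in the variable $j_l$.*

*Proof.* By (2.1), formula (3.1) reads in the coordinates $\mathbf n=(n_0,\dots,n_3)$

$$(D_kf)(\mathbf n)=\frac1{[u_l][u_m]}\sum_{(r,s)}[n_r][n_s+\beta]\,f(\mathbf n-\mathbf e_r+\mathbf e_s),\tag{3.3}$$

where $(r,s)$ runs over $(0,k),(k,0),(l,m),(m,l)$. The coefficient of a step is positive if the step stays in $\Lambda$ and zero if it leaves $\Lambda$. For irrational $\beta$ no denominator in (3.1) vanishes on $\mathbb Z^3$, so the relations pass to $\mathcal H$. Continuity gives them for all $\beta>0$.

For a step $\mathbf n\to\mathbf n'=\mathbf n-\mathbf e_r+\mathbf e_s$, the product of $\Delta(\mathbf n)$ and the coefficient is

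$$[u_k]\,\frac{(\beta)_{n_r}(\beta)_{n'_s}}{(1)_{n'_r}(1)_{n_s}}$$

times factors unaffected by the step. The reverse step gives the same value, so $D_k$ is self-adjoint.

An operator commuting with the $X_k$ is diagonal. If it also commutes with the $D_k$, it is constant, because the steps connect $\Lambda$. Finally, summing the coefficient in (3.1) over $\epsilon'$ gives $[\epsilon u_l+\beta]/[\epsilon u_l]$, which is the coefficient of $D$. □

**Proposition 3.3** (Spectrum). *Any five consecutive members of the hexagon form a chain of level $K$ on $\mathcal H$.*

*Proof.* First let $\beta>1$. The matrix $D_k$ has nonnegative entries and $D_k1=x_01$. Its spectrum therefore lies in $[-x_0,x_0]$, which contains neither $x_{-1}$ nor $x_{K+1}$. By (2.4) and (2.6), the sum of its eigenspaces for $x_0,\dots,x_K$ is stable under $X_1,X_2,X_3$. This sum contains the function $1$, so it is all of $\mathcal H$. Hence $\prod_j(D_k-x_j)=0$, and (2.5) follows. Both identities are analytic in $\beta>0$. □

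**3.3. The mapping class group.**

**Proposition 3.4** (Representation and Fourier involution). *The unitary operators $\rho_1,\dots,\rho_5$ define a projective representation of the genus two mapping class group. There is a unitary involution $\mathcal F$ of $\mathcal H$ and a real $\lambda\ne0$ such that*

$$\mathcal FX_k=D_k\mathcal F,\qquad \mathcal F\delta_{\mathbf 0}=\lambda\cdot1 .$$

*Proof.* Write $\operatorname{Ad}$ for conjugation. By Lemma 2.1 and (3.2),

$$\operatorname{Ad}(\rho_{i+3}\rho_{i+4})Y_{i+5}=Y_{i+3}\star Y_{i+4}\star Y_{i+5}=Y_i\star Y_{i+1}\star Y_{i+2}=\operatorname{Ad}(\rho_{i+2}^{-1}\rho_{i+1}^{-1})Y_i .$$

Let $I=\rho_1\cdots\rho_5$. Then $\operatorname{Ad}(I)Y_i=Y_{i+1}$, by Lemma 2.1 for $1\le i\le4$ and by the display for $i=5,6$. Symmetrically, $\tilde I=\rho_5\cdots\rho_1$ satisfies $\operatorname{Ad}(\tilde I)Y_i=Y_{i-1}$. By Lemma 3.2, $I^6$ and $\tilde II$ are scalars. Together with the braid relations, this verifies the Birman–Hilden presentation [BH] up to scalars.

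Let $\mathcal F$ be a multiple of $I^3$ with $\mathcal F^2=1$. It exchanges $X_k$ and $D_k$. Hence $\mathcal F1$ is a joint $x_0$-eigenvector of the $X_k$, and so a multiple of $\delta_{\mathbf 0}$. The number $\lambda=(\mathcal F\delta_{\mathbf 0},\delta_{\mathbf 0})$ is real because $\mathcal F$ is self-adjoint. □

## 4. THE REFINED $6j$ SYMBOL

In this section we solve the linear system of [AS1]. For $\mathbf a,\mathbf b\in\{0,\dots,K\}^3$ write $d_{\mathbf a}=\prod_kd_{a_k}$ and $\chi_{\mathbf a}(x_{\mathbf b})=\prod_k\chi_{a_k}(x_{b_k})$, and define $\chi_{\mathbf a}(X)$ and $\chi_{\mathbf a}(D)$ similarly.

Let $\{\!\{\mathbf a;\mathbf b\}\!\}$ be the symbol with rows $\mathbf a,\mathbf b$, and put $W(\mathbf a;\mathbf b)=d_{\mathbf a}d_{\mathbf b}\{\!\{\mathbf a;\mathbf b\}\!\}$. The $S$-matrix of [AS1] is $S_{jl}=\nu^{-1/2}\chi_j(x_l)d_l/d_j$, so the conditions imposed there become the following.

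(a) $W(\mathbf 0;\mathbf 0)=1$.

(b) $W$ has tetrahedral symmetry. It is invariant under permutations of the three columns and under $(a_1,a_2)\leftrightarrow(b_2,b_1)$.

(c) $W(\mathbf a;\mathbf b)=0$ unless $\mathbf a$ and the three triples

$$(a_1,b_2,b_3),\qquad(b_1,a_2,b_3),\qquad(b_1,b_2,a_3)\tag{4.1}$$

lie in $\Lambda$.

(d) $W(\mathbf a;\mathbf b)=\nu^{-3}\sum_{\mathbf a',\mathbf b'}\chi_{\mathbf a}(x_{\mathbf a'})\,\chi_{\mathbf b}(x_{\mathbf b'})\,W(\mathbf b';\mathbf a')$.

**4.1. A solution.**

**Proposition 4.1** (Existence). *The function $W(\mathbf a;\mathbf b)=(\chi_{\mathbf b}(D)\delta_{\mathbf 0},\delta_{\mathbf a})$ satisfies (a)–(d).*

*Proof.* Condition (a) is clear. On $\Lambda$, the function $\delta_{\mathbf 0}$ is the indicator of $j_1=j_2=0$. Two applications of (2.3) and the last assertion of Lemma 3.2 give

$$\chi_{b_1}(D_1)\chi_{b_2}(D_2)\delta_{\mathbf 0}=\sum_c\delta_{(b_2,b_1,c)}.\tag{4.2}$$

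Since $D_3$ preserves $j_3$,

$$W(\mathbf a;\mathbf b)=\big(\chi_{b_3}(D_3)\delta_{(b_2,b_1,a_3)},\,\delta_{(a_1,a_2,a_3)}\big).\tag{4.3}$$

The definition of $W$ is symmetric in the columns, and (4.3) is symmetric under $(a_1,a_2)\leftrightarrow(b_2,b_1)$. This proves (b), and (c) follows.

By (2.2), the right side of (d) equals $\big(\prod_k\Pi_{a_k}(D_k)\delta_{\mathbf 0},\,\chi_{\mathbf b}(X)1\big)$. Applying $\mathcal F$ to both entries turns this into $(\lambda\delta_{\mathbf a},\lambda^{-1}\chi_{\mathbf b}(D)\delta_{\mathbf 0})=W(\mathbf a;\mathbf b)$. □

**4.2. Uniqueness.** The next lemma uses several vertices of the tetrahedron.

**Lemma 4.2** (Support). *Let $\mathbf a\in\Lambda$ and $\xi\in\mathcal H$. Suppose that $(\chi_{\mathbf b}(D)\delta_{\mathbf 0},\xi)=0$ whenever one of the triples (4.1) lies outside $\Lambda$. Then $\xi$ is a multiple of $\delta_{\mathbf a}$.*

*Proof.* Order $\Lambda$ componentwise in $j_1,j_2,j_3$. Let $\mathbf c$ be minimal in the support of $\xi$, and let $\mathbf b$ consist of its coordinates $n_1,n_2,n_3$, so that $c_k=b_l+b_m$. Then $\chi_{\mathbf b}(D)\delta_{\mathbf 0}$ is supported on points $\le\mathbf c$. Only the leading monomial $D_1^{b_1}D_2^{b_2}D_3^{b_3}$ contributes at $\mathbf c$, and its contribution is positive by (3.3). Hence $(\chi_{\mathbf b}(D)\delta_{\mathbf 0},\xi)\ne0$, which forces $a_k\le b_l+b_m=c_k$. So the whole support of $\xi$ is $\ge\mathbf a$.

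The map $\mathsf R:\mathbf j\mapsto(K-j_1,K-j_2,j_3)$ exchanges $n_0\leftrightarrow n_3$ and $n_1\leftrightarrow n_2$. By (2.1) and (3.3), it preserves $\Delta$ and commutes with each $D_k$. A permuted form of (4.2) gives $\chi_b(D_3)\delta_{\mathbf 0}=\delta_{(b,b,0)}$. Therefore

$$\mathsf R\,\chi_{\mathbf b}(D)\delta_{\mathbf 0}=\chi_{(b_1,b_2,K-b_3)}(D)\delta_{\mathbf 0}.$$

Replacing two entries $j$ of a triple by $K-j$ preserves $\Lambda$, so $\mathsf R\xi$ satisfies the hypothesis for $\mathsf R\mathbf a$. The first paragraph now gives $j_1\le a_1$ and $j_2\le a_2$ on the support of $\xi$. Permuting indices gives $j_3\le a_3$. □

**Proposition 4.3** (Uniqueness). *The system (a)–(d) has no other solution.*

*Proof.* Let $W'$ be a solution and fix $\mathbf a\in\Lambda$. In (d) only $\mathbf b'\in\Lambda$ contribute. So $W'(\mathbf a;\mathbf b)$ is a linear functional, independent of $\mathbf b$, evaluated on

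$$\chi_{\mathbf b}(X)1=\lambda^{-1}\mathcal F\chi_{\mathbf b}(D)\delta_{\mathbf 0}.$$

By (c) and Lemma 4.2, $W'(\mathbf a;\mathbf b)=\mu(\mathbf a)W(\mathbf a;\mathbf b)$ for some function $\mu$ on $\Lambda$. Now (b) and (4.3) with $b_3=1$ show that $\mu$ is unchanged along every step of $D_3$. The same holds for $D_1$ and $D_2$. Thus $\mu$ is constant, and $\mu=1$ by (a). □

**4.3. The first conjecture.** Put $g_s=d_s^2/w_s$ and $\mathcal N_{\mathbf j}=\sum_lS_{j_1l}S_{j_2l}S_{j_3l}/(g_lS_{0l})$. The operators of [AS1] act on a basis $|\mathbf j\rangle$, $\mathbf j\in\Lambda$. They are given by $A_k|\mathbf j\rangle=\tau_{j_k}|\mathbf j\rangle$ and

$$\langle\mathbf i|\mathcal O^{(3)}_s|\mathbf j\rangle=\delta_{i_3j_3}\frac{g_sd_{i_1}d_{i_2}}{\mathcal N_{\mathbf i}}\{\!\{\mathbf i;j_2,j_1,s\}\!\},\qquad B_1=\sum_s\frac{d_s}{\tau_sg_s}\mathcal O_s^{(3)} .$$

The operators $\mathcal O_s^{(1)},\mathcal O_s^{(2)}$ arise by permuting indices, and $B_2$ is the same sum with $\mathcal O_s^{(1)}$. The operator $\mathcal O_j(\mathcal K)$ in (1.2) is obtained by conjugating one of the $\mathcal O^{(k)}_j$ by a mapping class.

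**Proposition 4.4** (Conjecture I). *Under the identification $|\mathbf j\rangle=\delta_{\mathbf j}/d_{\mathbf j}$ we have $\mathcal O_s^{(k)}=P_s(D_k)$, and $A_1,B_1,A_2,B_2,A_3$ are nonzero multiples of $\rho_1,\dots,\rho_5$. Hence Conjecture I holds for all $K\ge1$ and $\beta>0$.*

*Proof.* Extend $\Delta$ by zero to $\{0,\dots,K\}^3$ and expand it as $\Delta(\mathbf j)=\sum_{\mathbf l}c_{\mathbf l}\chi_{\mathbf j}(x_{\mathbf l})$. By (2.2), $c_{\mathbf l}$ is a multiple of

$$\big(p_{l_1}(X_1)p_{l_2}(X_2)1,\;p_{l_3}(X_3)1\big).$$

The two entries are eigenfunctions of $D_2$ with eigenvalues $x_{l_1}$ and $x_{l_3}$. By symmetry it follows that $c_{\mathbf l}=0$ unless $l_1=l_2=l_3$. Setting $\mathbf j=(j,0,0)$ gives $c_{(l,l,l)}=w_l/\nu$. This says precisely that $\Delta(\mathbf j)=d_{\mathbf j}\mathcal N_{\mathbf j}$.

Formula (4.3) now gives

$$\langle\mathbf i|\mathcal O^{(3)}_s|\mathbf j\rangle=\frac{d_{\mathbf i}}{d_{\mathbf j}}\,\big(P_s(D_3)\delta_{\mathbf j}\big)(\mathbf i).$$

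Therefore $B_1=\sum_s\tau_s^{-1}\chi_s(D_3)=\gamma^{-1}\nu^{1/2}\rho_2$ by Lemma 2.2. The other indices are symmetric, and Proposition 3.4 applies. □

## 5. KNOT INVARIANTS

We turn to arbitrary genus. The amplitudes are first defined for independent $q,t$, and their invariance is then proved at finite level.

**5.1. Presentations.** A *strong inversion* of a knot is an orientation-preserving involution of $S^3$ that preserves the knot and reverses its direction. We consider triples (knot, strong inversion, framing) up to orientation-preserving diffeomorphism.

The quotient of $S^3$ by the inversion is $S^3$, branched along an unknot $L$ [Wa]. The knot projects to an arc with ends on $L$. An invariant framing annulus transverse to the axis projects to a disc $\mathbb D$ that contains the arc and meets $L$ transversally at its two ends. In this way the triples correspond to isotopy classes of pairs $(L,\mathbb D)$, cf. [Mo, Sa].

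Let $N\ge4$ be even, and let $e_i$ be the standard arc joining the $i$-th and $(i+1)$-st of $N$ points on a sphere. Braids are read from right (bottom) to left (top). We say that braids $(\phi_1,\phi_2)$ *present* $(L,\mathbb D)$ if $L$ is the plat closure of $\phi_1\phi_2$ and $\mathbb D$ is a horizontal disc around $e_2$ at the junction. Every pair has a presentation with $\phi_2=1$: put $\mathbb D$ just above two adjacent cups, then pull the other minima down and the maxima up.

Put $\iota=\sigma_1\cdots\sigma_{N-1}$, whose plat closure is the unknot. By Otal's theorem [O], any two bridge spheres of the unknot with the same number of bridges are equivalent. Hence every pair also has a presentation

$$(\iota\phi,\ \phi^{-1}).\tag{5.1}$$

The bottom level sphere lifts to a Heegaard surface of genus $N/2-1$. The arc $e_i$ lifts to a curve $c_i$, and $\sigma_i$ lifts to the Dehn twist $T_{c_i}$. The odd $c_i$ bound discs in the inner handlebody and the even $c_i$ in the outer one. The knot presented by (5.1) is $\phi(c_2)$ with its surface framing.

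**5.2. Universal amplitudes.** In this subsection $v$ and $t^{1/2}$ are independent and $q$ is not a root of unity. Let $\mathcal R=\mathbb Z[v^{\pm1},t^{\pm1/2}]$. In a chain put

$$Y_{ij}=Y_{ji}=Y_i\star Y_{i+1}\star\dots\star Y_{j-1}\qquad(i<j).$$

These elements satisfy the Nelson–Regge relations [NR, IK]. For $i<j<k$, and $k<l$ in the second line,

$$\begin{gathered}Y_{ij}\star Y_{jk}=Y_{ik},\qquad Y_{jk}\star Y_{ik}=Y_{ij},\qquad Y_{ik}\star Y_{ij}=Y_{jk},\\ [Y_{ij},Y_{kl}]=[Y_{il},Y_{jk}]=0,\qquad [Y_{ik},Y_{jl}]=\{1\}(Y_{il}Y_{jk}-Y_{ij}Y_{kl}).\end{gathered}\tag{5.2}$$

Consider an automorphism that sends $Y_{i\pm1}$ to $Y_i\star Y_{i\pm1}$ and fixes the other generators. By (5.2) and the identity $YZ=v\,Y\star Z+v^{-1}Z\star Y$, it acts by

$$Y_{k,i+1}\mapsto Y_{ki},\qquad Y_{ki}\mapsto v^{-1}Y_iY_{ki}-v^{-2}Y_{k,i+1}\qquad(k\ne i,i+1)$$

and fixes the remaining $Y_{kl}$ (cf. [MR]). This substitution is invertible over $\mathcal R$. Applying these substitutions to $Y_2$ along a braid word $\phi$ gives a noncommutative polynomial $O_\phi$ in the $Y_{kl}$ over $\mathcal R$. At level $K$ its value is $\rho(\phi)Y_2\rho(\phi)^{-1}$.

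Call a vector $\Omega$ and a covector $\Omega'$ a *vacuum pair* if, for all $k>i+1$,

$$\begin{aligned}Y_i\Omega&=x_0\Omega,&Y_iY_{i+1,k}\Omega&=x_1Y_{i+1,k}\Omega&&(i\text{ odd}),\\ \Omega'Y_i&=x_0\Omega',&\Omega'Y_{i+1,k}Y_i&=x_1\Omega'Y_{i+1,k}&&(i\text{ even}).\end{aligned}$$

At level $K$ the conditions on the right follow from those on the left, by (2.5). So if $\Omega$ and a covector $\Omega^*$ have eigenvalue $x_0$ for all odd $Y_i$, then $\Omega$ and $\Omega^*\rho(\iota)$ form a vacuum pair, by Lemma 2.1.

**Lemma 5.1** (Universality). *For each noncommutative polynomial $F$ in the $Y_{kl}$ over $\mathcal R$ there is $\Phi(F)\in\mathcal R$ such that $\Omega'F\Omega=\Phi(F)\,\Omega'\Omega$ for every chain and every vacuum pair.*

*Proof.* We eliminate the indices $i=1,2,\dots,N-1$ in turn. Suppose that no index below $i$ occurs. By (5.2), a letter $Y_{ik}$ can be moved in either direction past a letter without the index $i$. The resulting terms have coefficients in $\mathcal R$, and each contains exactly one letter with the index $i$, on the new side.

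For odd $i$, move the rightmost such letter to $\Omega$ and remove it by means of

$$Y_{i,i+1}\Omega=x_0\Omega,\qquad Y_{ik}\Omega=(Y_i\star Y_{i+1,k})\Omega=vt^{1/2}\,Y_{i+1,k}\Omega .$$

For even $i$, move the leftmost such letter to $\Omega'$, where the corresponding factor is $v^{-1}t^{-1/2}$. Repeating this eliminates $i$. The procedure is the same for all chains. □

We extend $\Phi$ linearly from the powers of $O_\phi$ and define

$$J_j(\phi)=\Phi\big(P_j(O_\phi)\big)\in\mathbb Q(v,t^{1/2}).\tag{5.3}$$

Its only denominators are those of $P_j$. In particular $J_1$ is a Laurent polynomial with integer coefficients.

**5.3. Invariance at odd level.** Let $K$ be odd and $\beta$ irrational. Appendix A provides a space $E$ and a matrix $C$ on $E\otimes E$, with eigenvalues $x_0,\dots,x_K$, whose copies on adjacent factors of $E^{\otimes N}$ form a chain of level $K$. Choose an $x_0$-eigenvector $\omega$ and an $x_0$-eigencovector $\omega^*$ of $C$ with $\omega^*\omega=1$. Let $\Omega,\Omega^*$ be their $(N/2)$-th tensor powers. Choose $\theta$ with $\theta^2=\gamma^{-1}$, and put

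$$\langle\phi\rangle=\nu^{N/4}\,\theta^{e(\phi)}\,\Omega^*\rho(\phi)\Omega,$$

where $e(\phi)$ is the exponent sum.

**Lemma 5.2** (Plats). *The number $\langle\phi\rangle$ is an invariant of the blackboard framed plat closure of $\phi$. A positive kink multiplies it by $\theta^{-1}$, and it is nonzero on the unknot.*

*Proof.* By the theorems of Birman [Bi] and Hilden [Hi], two braids have isotopic plat closures exactly when they are connected by the following moves and their inverses:

1. multiplication on either side by $\sigma_1$;
2. multiplication on either side by $\sigma_2\sigma_1^2\sigma_2$ or $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$;
3. passage from $\phi$ on $N$ strands to $\phi\sigma_N$ on $N+2$ strands.

Move 1 multiplies $\langle\phi\rangle$ by $\theta$, since $\tau_0=1$.

By Lemma 2.3, both $Y_{2i-1}$ and $Y_{2i+1}$ act as $X$ on the span of the $\chi_j(Y_{2i})\Omega$. By Lemma 2.2, each braid in move 2 therefore multiplies $\Omega$ by $\gamma^2=\theta^{-4}$. The transposed chain gives the same for $\Omega^*$. So move 2 preserves $\langle\phi\rangle$.

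For move 3, expand $\rho_N\Omega$ by Lemma 2.2. The vector $\chi_s(Y_N)\Omega$ has eigenvalue $x_s$ for $Y_{N+1}$, which commutes with $\rho(\phi)$. Only $s=0$ survives the pairing with $\Omega^*$, and $\langle\phi\rangle$ is multiplied by $\theta\gamma=\theta^{-1}$.

Move 1 adds a negative kink, move 2 is a regular isotopy, and move 3 adds a positive kink. Hence $\theta^{\mathrm{wr}}\langle\phi\rangle$ is a link invariant, where $\mathrm{wr}$ is the sum of the self-writhes of the components. Its value on the unknot is $\nu^{1/2}$. □

**Lemma 5.3** (Discs). *Let $(\phi_1,\phi_2)$ present $(L,\mathbb D)$. For every polynomial $f$, the ratio*

$$\frac{\Omega^*\rho(\phi_1)f(Y_2)\rho(\phi_2)\Omega}{\Omega^*\rho(\phi_1\phi_2)\Omega}\tag{5.4}$$

*depends only on the isotopy class of $(L,\mathbb D)$.*

*Proof.* For distinct $j,l\in\{0,\dots,K\}$,

$$\frac{\tau_j}{\tau_l}=\exp\Big(2\pi i\,\frac{(j-l)(j+l+2\beta)}{4(K+2\beta)}\Big).$$

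The fraction is irrational unless $j+l=K$. In that case the ratio is $i^{\,j-l}$ with $j-l$ odd. So the $\tau_j$ are distinct, and on $\{x_0,\dots,x_K\}$ every $f$ is a linear combination of powers of $\tau$. It suffices to treat $f=\tau^k$.

For this $f$, the ratio (5.4) is $\theta^{-k}\langle L_k\rangle/\langle L_0\rangle$, where $L_k$ is obtained from $L$ by inserting $k$ half twists at $\mathbb D$. An isotopy between two presented pairs can be arranged to match box neighborhoods of the discs. It then matches the links $L_k$ for all $k$ at once. The two framings differ by twists outside the box, and their number does not depend on $k$. The resulting power of $\theta$ cancels in the ratio. □

**5.4. The main result.**

**Proposition 5.4** (Refined invariants). *The function $J_j$ in (5.3) depends only on the framed strongly invertible knot $\mathcal K=\phi(c_2)$. It is thus defined for all such knots, and it has the following properties.*

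(i) *A unit change of framing multiplies $J_j$ by $\tau_j^{\pm1}$.*

(ii) *At $t^{1/2}=v^2$ it is the unnormalized colored Jones polynomial $(-1)^j\langle S_j(\mathcal K)\rangle$. Here $S_j$ is the Chebyshev polynomial and the bracket is Kauffman's, with $A=-v^{\pm1}$ according to the orientation convention.*

(iii) *For a curve on the Heegaard torus it is the normalized refined amplitude of [AgS]. For a nonseparating curve on the genus two Heegaard surface, with the hyperelliptic inversion, it equals $\mathcal Z_j(\mathcal K)/\mathcal Z_0$ for all $K\ge j$ and $\beta>0$.*

*Proof.* For odd $K$ and irrational $\beta$, Lemma 5.1 identifies $\Phi(O_\phi^m)$ with (5.4) for the presentation (5.1) and $f=x^m$. By Lemma 5.3, the difference of these elements of $\mathcal R$ for two presentations vanishes at infinitely many points of the curve $t^{1/2}=iv^{-K}$. It therefore vanishes on the whole curve. For large $K$ this substitution keeps its monomials distinct, so the difference is zero. This proves invariance.

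(i) Compare the presentations $(\phi_1,1)$ and $(\phi_1\sigma_1,\sigma_1^{-1})$. Their arcs differ by sliding one end along the first cup. Upstairs, $c_2$ is twisted once along the meridian $c_1$, which it meets once. So the strongly invertible knot is the same and the framing changes by one. For $K\ge j$, Lemma 2.3 gives

$$\rho_1P_j(Y_2)\rho_1^{-1}\Omega=\tau_jP_j(Y_2)\Omega .$$

The density argument just used completes the proof.

(ii) Work in the Kauffman bracket skein algebra of the Heegaard surface (see [L] for the skein identities). Choose the convention so that $cc'=A\,T_cc'+A^{-1}T_c^{-1}c'$ for curves meeting once, and put $A=-v$. Then

$$(-c)\star(-c')=-T_cc' .$$

Relation (2.4) is equivalent to $(Y_i\star Y_k)\star Y_i=Y_k$, and $T_cT_{c'}c=c'$. So the elements $Y_i=-c_i$ form a chain, and $O_\phi=-\phi(c_2)$.

Let $\Omega$ be the empty skein in the inner handlebody, and let $\Omega'$ be evaluation in $S^3$. The boundary of a disc contributes $-A^2-A^{-2}=-x_0$. If the disc is pierced once, it contributes $-A^4-A^{-4}=-x_1$. Since $-Y_{i+1,k}$ is a simple curve meeting $c_i$ once, $\Omega$ and $\Omega'$ form a vacuum pair. Finally $P_j=S_j$ at $t=q$, and Lemma 5.1 applies.

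(iii) Apply Lemma 5.1 to the chain $X,D,X$ of Sect. 2 and to the chain $Y_1,\dots,Y_5$ of Sect. 3. In both cases take $\Omega$ to be the delta function at the origin and $\Omega^*$ to be evaluation there.

In genus one $\rho(\iota)=\gamma\mathcal S$, which gives the amplitude of [AgS]. In genus two, Proposition 4.4 identifies $\Omega^*\rho(\iota)P_j(O_\phi)\Omega$ with a fixed multiple of (1.2). By the proof of Proposition 3.4, $\Omega^*\rho(\iota)$ has eigenvalue $x_0$ for all three $D_k$. It is therefore a nonzero multiple of $(\,\cdot\,,1)$, and $\mathcal Z_0\ne0$. This proves (iii) for irrational $\beta$, and continuity covers the remaining values. □

**5.5. The second conjecture.** In genus two let $c_6=\iota(c_5)$, the curve corresponding to $Y_6=D_2$. Let $c_*$ be the separating curve bounding a neighborhood of $c_1\cup c_2$. Put

$$\mathcal K_{m,n}=T_{c_3}^mT_{c_*}^n(c_6).$$

**Proposition 5.5** (Double twist knots). *The knots $\mathcal K_{m,n}$ and $\mathcal K_{n,m}$ are isotopic in $S^3$, and*

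$$\frac{J_1(\mathcal K_{m,n})}{x_0}=1-\frac{(1-qt^2)\,(1-q^mt^m)\,(1-t^{2n})}{(1+t)(1-qt)}.\tag{5.5}$$

*Proof.* Cut the inner handlebody along the discs of $c_1$ and $c_5$. This exhibits it as a ball with two handles. The cores of the handles form a trivial tangle in the complementary ball, and the outer disc of $c_*$ separates them. The curve $c_6$ runs once along each handle, and $c_3$ separates its two remaining arcs.

So $\mathcal K_{m,n}$ is the union of the rational tangles of slopes $c_*$ and $T_{c_3}^mT_{c_*}^nc_3$. The curves $c_*,c_3$ meet twice. In slope coordinates $c_*=(1,0)$, $c_3=(0,1)$, their twists act by

$$\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$

The second slope is therefore $(2n,1-4mn)$. Up to a mirror convention independent of $m,n$, this gives the two-bridge knot $\mathfrak b(4mn-1,2n)$. Since $2m\cdot2n\equiv1$ modulo $4mn-1$, Schubert's classification [Sc] proves the first claim.

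For (5.5), work in $\mathcal H$ with $K\ge2$. The operator $h=\gamma^{-2}\rho_2\rho_1^2\rho_2$ fixes $\delta_{\mathbf 0}$ and commutes with $Y_1,Y_4,Y_5$. The twist along $c_*$ is represented by

$$\mathsf T=\gamma^{-4}(\rho_1\rho_2)^6=\rho_1^4h^2 .$$

This operator is unitary, fixes $\delta_{\mathbf 0}$, and commutes with $Y_2$ as well.

Let $V$ be the plane of functions supported on $j_1=j_3=1$. It has basis $\delta_{(1,0,1)},\delta_{(1,2,1)}$ and is preserved by $h$. On $V$ we have $\rho_1=\rho_5=\tau_1$ and $\rho_3=\operatorname{diag}(1,qt)$. The mapping class group relation $(\sigma_1\sigma_2\sigma_3)^4=\sigma_5^2$ gives

$$\rho_1^2(h\rho_3)^2=\rho_5^2,$$

with no scalar because both sides fix $\delta_{\mathbf 0}$. Taking determinants on $V$ yields $\det\mathsf T=\tau_1^8(qt)^{-2}=t^2$.

By (4.2), $\mathsf T$ fixes

$$\eta=\chi_1(D_1)\chi_1(D_3)\delta_{\mathbf 0}=\delta_{(1,0,1)}+\delta_{(1,2,1)}.$$

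It therefore acts by $t^2$ on the line in $V$ orthogonal to $\eta$. Put $\xi=\chi_1(D_2)\delta_{\mathbf 0}=\delta_{(1,0,1)}$. Since $D_k1=x_01$, we have $(\xi,\eta)=(\xi,1)=w_1$ and $(\eta,\eta)=(\eta,1)=w_1^2$. Hence

$$\mathsf T^n\xi=t^{2n}\xi+(1-t^{2n})\,\eta/w_1,$$

and

$$\frac{J_1(\mathcal K_{m,n})}{x_0}=\frac{(\rho_3^m\mathsf T^n\xi,1)}{w_1}=1-(1-w_1^{-1})(1-q^mt^m)(1-t^{2n}).$$

Substituting $w_1=(1+t)(1-qt)/(t(1-q))$ gives (5.5) at every level $K\ge2$, and hence identically. □

**Proposition 5.6** (Failure of Conjecture II). *The curves $\mathcal K_{2,1}$ and $\mathcal K_{1,2}$ represent the same knot $5_2$. For every $K\ge3$ and all but finitely many $\beta>0$,*

$$|\mathcal Z_1(\mathcal K_{2,1})|\ne|\mathcal Z_1(\mathcal K_{1,2})| .$$

*Proof.* Put $r=q^{-1/2}$, so that $t=-r^K$. By (5.5), the two values of $\mathcal Z_1/(x_0\mathcal Z_0)$ are

$$F(r)=1-(1+r^K)(1-r^{2K-2})(1-r^{K-2}),$$

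$$G(r)=1-(1+r^K)(1-r^{2K-2})(1+r^{2K}).$$

The lowest and highest degrees are $K-2$ and $4K-4$ for $F$, and $K$ and $5K-2$ for $G$. So the Laurent polynomials $F(r)F(r^{-1})$ and $G(r)G(r^{-1})$ have the different degrees $3K-2$ and $4K-2$. They agree at only finitely many $r$, and $\beta\mapsto r$ is injective. □

## 6. MISCELLANEA

**6.1. The figure-eight knot.** For $(m,n)=(-1,1)$, formula (5.5) gives

$$(qt)^{-1}(1-t+qt-qt^2+qt^3).$$

Up to a monomial this is the amplitude of $4_1$ computed in [AS1]. The curve $(1,-1)$ gives its image under $(q,t)\mapsto(q^{-1},t^{-1})$. The two inversions of this knot thus have different amplitudes of equal modulus. This accounts for the observation in [AS1] that led its authors to state Conjecture II for the modulus only.

**6.2. Other invariants.** The comparison with [We] suggests that the invariant of Lemma 5.2 is essentially the spin-colored $\mathfrak{so}_K$ link polynomial studied in [BER]. We neither prove nor use this. Other polynomial invariants of strong inversions appear in [Sa, CL], and we have not determined how $J_1$ relates to them.

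**6.3. Scope.** The results concern the group $SU(2)$. In genus three and higher we represent only braids, whose lifts are hyperelliptic mapping classes, and we do not treat knots without a strong inversion. By Proposition 5.6, no invariant of knots alone can agree with all the genus two amplitudes, even in modulus.

## APPENDIX A. CHAINS OF ARBITRARY LENGTH

We construct the matrix used in Sect. 5.3. It is a variant of Wenzl's operator [We]. The inductive step is the coideal structure of $U'_q(\mathfrak{so}_N)$ [No], which we verify directly.

**Proposition A.1** (Local chains). *Let $K$ be odd and $\beta$ irrational. There are a finite-dimensional space $E$ and a matrix $C$ on $E\otimes E$, with eigenvalues $x_0,\dots,x_K$, whose copies on adjacent factors of $E^{\otimes N}$ form a chain of level $K$ for every $N$.*

*Proof.* Put $\varsigma=2\sin(\alpha/2)$, so that $\varsigma^2=-\{1\}^2$. Start with $E=\mathbb C^2$ and $C=2\sin(\alpha/4)\,\sigma^x\otimes\sigma^z$, where $\sigma^x,\sigma^z$ are Pauli matrices. Neighbors anticommute and $4\sin^2(\alpha/4)(2+\kappa)=\varsigma^2$, so (2.4) holds. The eigenvalues are $x_{(K\pm1)/2}$.

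On $\mathbb C^2\otimes\mathbb C^2$, with basis $|ab\rangle$ for $a,b\in\{0,1\}$, define

$$k|ab\rangle=q^{(a-b)/2}|ab\rangle,\qquad h|ab\rangle=(1-\delta_{ab})|ba\rangle .$$

Replace $E$ by $E\otimes\mathbb C^2$ and $C$ by $C\otimes k+\varsigma\,1\otimes h$. Thus $Y_i$ becomes $Y_ik_i+\varsigma h_i$. On the basis $|abc\rangle$ one checks

$$\begin{gathered}k_1h_1+h_1k_1=\kappa h_1,\qquad k_1^2h_2+h_2k_1^2=\kappa k_1h_2k_1,\\ h_1k_2=k_1k_2h_1,\qquad k_2h_1=h_1k_1k_2,\\ h_1h_2k_1=h_1h_2,\qquad k_1h_2h_1=h_2h_1,\\ k_1^2+(2-\kappa k_1)h_1^2=1,\\ h_1h_2h_1=0,\qquad h_1^2h_2+h_2h_1^2=h_2 .\end{gathered}$$

Expand the left side of (2.4) for the new $Y_1,Y_2$. The first three lines cancel the terms in $Y_1^2$, in $Y_1Y_2$ and $Y_2Y_1$, and in $Y_1$. By the old relation (2.4) and the fourth line, the cubic terms and the terms in $Y_2$ add up to $\varsigma^2Y_2k_2$. By the last line, the remaining terms give $\varsigma^3h_2$. This is (2.4). Reversing the three sites and exchanging $0$ with $1$ gives the same identities with the indices interchanged.

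On an old $x_j$-eigenvector tensored with $|00\rangle$ or $|11\rangle$, the new matrix acts by $x_j$. On its tensor product with the span of $|01\rangle,|10\rangle$, the new matrix has trace $\kappa x_j$ and determinant $x_j^2+\{1\}^2$. By (2.6) the eigenvalues there are $x_{j\pm1}$, which are distinct for $0<j<K$. After $(K-1)/2$ steps, $C$ is diagonalizable with eigenvalues $x_0,\dots,x_K$. Since $\beta\ne\frac12$, condition (2.5) follows. □
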